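\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Int{\operatorname{Int}}
\newcommand\K{\mathcal K}

\begin{document}

\title[Coincidence and Monotonicity of Dimensions]{Coincidence and Monotonicity of Dimensions\\ in Hereditarily Normal Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown to be consistent, relative to a supercompact cardinal, that $\ind X=\Ind X$ for every hereditarily normal compact space $X$ and that neither $\dim$ nor $\Ind$ increases on passing to a subspace of $X$. The same holds for hereditarily normal locally compact and $\sigma$-compact spaces. Consequently, the compact case of \v Cech's problem on the monotonicity of dimension is independent of ZFC.
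\end{abstract}

\maketitle

By a space we always mean a Hausdorff space. The boundary of a set $U$ is denoted by $\Fr U$, and $n$ is a nonnegative integer. For the notions and standard facts of dimension theory we refer to~\cite{E}.

The inductive dimensions $\ind$ and $\Ind$ of a perfectly normal Lindel\"of space are equal; this is Vedenisov's theorem (see \cite[Sec.~2.4]{E}). It applies to regular spaces with a countable network, so that Arkhangel'skii's coincidence problem for these spaces, whose first countable case is the subject of Leibo's note~\cite{L}, only concerns $\dim$. It also applies to perfectly normal compact spaces. Aleksandrov asked whether $\ind X=\Ind X$ for all compact spaces, and Filippov~\cite{Fi} constructed a compact space with $\ind X=2$ and $\Ind X=3$. Between the theorem and the counterexample lies the class of hereditarily normal compact spaces. Do the inductive dimensions coincide in this class?

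The usual proofs of the equality $\ind X=\Ind X$ need the sum theorem for $\Ind$, which is in turn derived from the subspace theorem. \v Cech proved these two theorems for perfectly normal spaces, and Dowker~\cite{D} proved them for totally normal spaces. This leads to a second question, raised by \v Cech for $\dim$ and by Dowker for $\Ind$: can a subspace of a hereditarily normal space have larger dimension than the whole space? E.~Pol and R.~Pol~\cite{PP} showed in ZFC that it can, but their space is not compact. Compact examples were obtained under additional axioms, such as $\diamondsuit$ or the continuum hypothesis; see Ostaszewski~\cite{O} and Fedorchuk~\cite{Fe}.

In this paper we prove that, if a supercompact cardinal is consistent, then neither question has a compact counterexample in ZFC. In a model of set theory due to Dow and Tall, the coincidence theorem for $\ind$ and $\Ind$, the sum theorem for $\Ind$, and the subspace theorems for $\Ind$ and $\dim$ hold for all hereditarily normal compact spaces. No restriction is placed on weight, character, or tightness. We know of no earlier proof that any of these assertions is consistent.

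Our main results are Theorems~\ref{t1}--\ref{t3} and Corollary~\ref{c2}. The proofs involve no forcing; they use only the following properties of the model.

\begin{definition}
We denote by (H) the conjunction of four assertions.
\begin{enumerate}
\item[(H1)] Every locally compact normal space is collectionwise Hausdorff, that is, the points of any closed discrete set have pairwise disjoint neighborhoods.
\item[(H2)] Every separable hereditarily normal compact space is hereditarily Lindel\"of.
\item[(H3)] If $S\subseteq\omega_1$ is stationary and $\mathcal I$ is a P-ideal on $S$, then there is a stationary set $T\subseteq S$ such that either all countable subsets of $T$ belong to $\mathcal I$, or no infinite subset of $T$ belongs to $\mathcal I$.
\item[(H4)] $2^{\omega}>\omega_1$.
\end{enumerate}
Here a \emph{P-ideal} on $S$ is an ideal $\mathcal I$ of countable subsets of $S$, containing all finite subsets, such that for any $a_0,a_1,\ldots\in\mathcal I$ there is an $a\in\mathcal I$ for which all the sets $a_k\setminus a$ are finite.
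\end{definition}

Assertion (H3) is the axiom $\mathbf P_{22}$ of~\cite{EN}.

\begin{statement}[Dow and Tall \cite{DT1,DT2}]\label{s1}
If\/ {\rm ZFC} is consistent with the existence of a supercompact cardinal, then it is consistent with~{\rm(H)}.
\end{statement}

In more detail, after a preliminary extension one forces Martin's Maximum restricted to posets preserving a coherent Souslin tree, and then forces with this tree. That (H1) holds in the resulting model is the main result of~\cite{DT1}; see Secs.~3 and~4 there. Assertions (H2) and (H3) need only the corresponding restriction of the Proper Forcing Axiom, followed by forcing with the tree. The former is due to Todorcevic (see \cite[Lemma~2.7]{DT1}), and the latter is \cite[Proposition~2.2]{DT2}. Finally, (H4) follows from (H2), because under the continuum hypothesis the one-point compactification of the Kunen line~\cite{JKR} violates~(H2).

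We call a space \emph{$\sigma$-locally compact} if it is a countable union of closed locally compact subspaces. All locally compact spaces and all $\sigma$-compact spaces have this property, and it is inherited by open and by closed subspaces.

\begin{theorem}\label{t1}
Assume {\rm(H)}. For a hereditarily normal $\sigma$-locally compact space $X$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\ind X\leq n$\textup;
\item[\rm(b)] $\Ind X\leq n$\textup;
\item[\rm(c)] $\Ind M\leq n$ for every subspace $M$ of $X$\textup;
\item[\rm(d)] $\Ind K\leq n$ for every compact subspace $K$ of $X$\textup;
\item[\rm(e)] $X$ has a locally countable cover by closed sets $F$ with $\Ind F\leq n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Assume {\rm(H)}. If $X$ is a hereditarily normal $\sigma$-locally compact space and $M\subseteq X$, then
$$
\dim M\leq\dim X=\sup\{\dim K: K\subseteq X\text{ is compact}\}.
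$$
\end{theorem}

A compact space with a countable network is metrizable, so its three dimensions are equal. Hence the two theorems give the following.

\begin{corollary}\label{c1}
Assume {\rm(H)}. If $X$ is a hereditarily normal $\sigma$-locally compact space in which every compact subspace has a countable network, then $\ind X=\dim X=\Ind X$.
\end{corollary}

\begin{corollary}\label{c2}
Suppose that a supercompact cardinal is consistent with {\rm ZFC}. Then it is consistent that $\ind X=\Ind X$ for all hereditarily normal compact spaces $X$, and each of the following assertions is independent of\/ {\rm ZFC}:
\begin{enumerate}
\item[\rm(i)] $\dim M\leq\dim X$ for every subspace $M$ of a hereditarily normal compact space $X$\textup;
\item[\rm(ii)] $\Ind M\leq\Ind X$ for every subspace $M$ of a hereditarily normal compact space $X$\textup;
\item[\rm(iii)] $\ind X=\Ind X$ for every hereditarily normal locally compact space $X$\textup;
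\item[\rm(iv)] $\ind X=\dim X=\Ind X$ for every hereditarily normal locally compact space $X$ in which each point has a neighborhood with a countable network.
\end{enumerate}
\end{corollary}

The consistency of all these assertions follows from Statement~\ref{s1} and the results above. That (i)--(iv) fail under the continuum hypothesis is known; we recall an example at the end of the paper.

Theorems~\ref{t1} and~\ref{t2} rest on a structure theorem which does not mention dimension. It says that disjoint closed sets can always be separated by a paracompact perfectly normal partition.

\begin{theorem}\label{t3}
Assume {\rm(H)}. Let $A$ and $B$ be disjoint closed subsets of a hereditarily normal locally compact space $X$. Then there is an open set $V$ such that $A\subseteq V\subseteq\overline V\subseteq X\setminus B$ and $\Fr V$ is a topological sum of $\sigma$-compact hereditarily Lindel\"of spaces.
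\end{theorem}

We first deduce Theorems~\ref{t1} and~\ref{t2} from Theorem~\ref{t3}, and then prove the latter. We use without comment that $\ind$ is monotone, that $\ind\leq\Ind$ for normal spaces, and that a regular space covered by open sets $G$ with $\ind G\leq n$ itself has $\ind\leq n$. We also need the countable closed sum theorem for $\dim$ in normal spaces and two more classical results. The first is Dowker's addition theorem, and the second is the theorem on partitions written in terms of functions.

\begin{statement}[\cite{D}; see also {\cite[Ch.~2]{E}}]\label{s2}
Let a hereditarily normal space $X$ be the union of closed sets $F_1,F_2,\dots$\,. If $\Ind\bigl(F_k\setminus\bigcup_{j<k}F_j\bigr)\leq n$ for all $k$, then $\Ind X\leq n$.
\end{statement}

\begin{statement}[see {\cite[Sec.~3.2]{E}}]\label{s3}
A normal space $X$ has $\dim X\leq n$ if and only if, for any pairs $(A_0,B_0),\dots,(A_n,B_n)$ of disjoint closed sets, there are continuous functions $f_0,\dots,f_n\colon X\to[-1,1]$ without a common zero such that $f_i=-1$ on $A_i$ and $f_i=1$ on~$B_i$.
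\end{statement}

Let $\K$ denote the class of hereditarily normal locally compact spaces. It contains all open and all closed subspaces of its members. In a locally compact space, every compact set has arbitrarily small open $\sigma$-compact neighborhoods with compact closure, and every closed Lindel\"of subspace is $\sigma$-compact. A $\sigma$-compact locally compact space $Z$ has an \emph{exhaustion}, that is, a cover by compact sets $Z_k$ with $Z_0=\varnothing$ and $Z_k\subseteq\Int Z_{k+1}$. Each compact subset of $Z$ then lies in some~$Z_k$.

The one-point compactification $X\cup\{\infty\}$ of a space $X\in\K$ is hereditarily normal. Indeed, let $A$ and $B$ be disjoint closed subsets of a subspace $G\ni\infty$, where, say, $\infty\notin B$. Take a closed neighborhood $N$ of $\infty$ in $G$ missing $B$. Separate $(A\cup N)\setminus\{\infty\}$ from $B$ by open sets in the normal space $G\setminus\{\infty\}$, and add $\infty$ to the first of them.

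\emph{From here to the end of the proof of Theorem~\ref{t3} we assume} (H). The next statement is a standard consequence of (H1); cf.~\cite{W}.

\begin{statement}\label{s4}
Let $\{K_s\}$ be a discrete family of compact subsets of $X\in\K$, and let $G$ be an open set containing their union. Then there is a discrete family $\{O_s\}$ of open $\sigma$-compact sets such that $K_s\subseteq O_s$ and $\overline{O_s}$ is a compact subset of $G$ for every~$s$.
\end{statement}

\begin{proof}
We may assume that all $K_s$ are nonempty. Collapse each $K_s$ to a point. The quotient map is perfect, so the quotient is normal and locally compact, and the new points form a closed discrete set. By (H1), the sets $K_s$ have pairwise disjoint open neighborhoods $G_s\subseteq G$. Choose an open set $W$ with $\bigcup K_s\subseteq W\subseteq\overline W\subseteq\bigcup G_s$. The family $\{W\cap G_s\}$ is discrete. Let $O_s$ be an open $\sigma$-compact neighborhood of $K_s$ with compact closure contained in $W\cap G_s$.
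\end{proof}

We shall apply Theorem~\ref{t3} in the following form.

\begin{statement}\label{s5}
Let $A$ and $B$ be disjoint closed subsets of $X\in\K$. Then there are an open set $V$ with $A\subseteq V\subseteq\overline V\subseteq X\setminus B$, compact sets $K_s$ with $\bigcup K_s=\Fr V$, and open sets $O_s\supseteq K_s$ such that each $\overline{O_s}$ is compact and misses $A\cup B$, and $\{O_s\}$ is the union of two discrete families.
\end{statement}

\begin{proof}
Take $V$ from Theorem~\ref{t3}. For each summand $Z$ of $\Fr V$ choose an exhaustion $(Z_k)$, and let the sets $K_s$ be all the sets $Z_{k+1}\setminus\Int_Z Z_k$. Those with $k$ even form a discrete family in $\Fr V$, hence in $X$, and so do those with $k$ odd. Apply Statement~\ref{s4} to each of these families with $G=X\setminus(A\cup B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(a)$\Rightarrow$(b). We first treat spaces in $\K$, by induction on $n$. The implication is trivial in dimension $-1$. Suppose that it holds in dimension $n-1$ for all spaces in $\K$. We claim that
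\begin{itemize}
\item[$(*)$] if $Z\in\K$ has a locally finite cover by closed sets with $\ind\leq n-1$, then $\Ind Z\leq n-1$.
\end{itemize}
For $n=0$ the space $Z$ is empty. Let $n\geq1$, and let $G\subseteq Z$ be an open set meeting only finitely many members $F_1,\dots,F_m$ of the cover. Each set $(G\cap F_k)\setminus\bigcup_{j<k}F_j$ belongs to $\K$ and has $\ind\leq n-1$, so it has $\Ind\leq n-1$. By Statement~\ref{s2}, $\Ind G\leq n-1$. Such sets $G$ cover $Z$; hence $\ind Z\leq n-1$, and the inductive hypothesis gives~$(*)$.

Now let $X\in\K$, $\ind X\leq n$, and let $A,B\subseteq X$ be disjoint closed sets. Take $V$, $K_s$, and $O_s$ from Statement~\ref{s5}. Cover each $K_s$ by finitely many open sets $W\subseteq O_s$ with $\ind\Fr W\leq n-1$. Together these sets form a locally finite family $\mathcal W$ covering $\Fr V$. The open set $V'=V\cup\bigcup\mathcal W$ contains $A$, and its closure $\overline V\cup\bigcup\{\overline W:W\in\mathcal W\}$ misses $B$. Since $\overline V\subseteq V'$, we have
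$$
\Fr V'\subseteq\bigcup\{\Fr W:W\in\mathcal W\}.
$$
By $(*)$, $\Ind\Fr V'\leq n-1$. Thus $\Ind X\leq n$, and the induction is complete.

In the general case, write $X=\bigcup_k F_k$, where the sets $F_k$ are closed and locally compact. The sets $F_k\setminus\bigcup_{j<k}F_j$ belong to $\K$ and have $\ind\leq n$. So they have $\Ind\leq n$, and Statement~\ref{s2} gives $\Ind X\leq n$.

(b)$\Rightarrow$(c). We again use induction, starting from the trivial dimension $-1$. Let $A$ and $B$ be disjoint closed subsets of $M$, and let $G=X\setminus(\overline A\cap\overline B)$, the closures being taken in $X$. Then $G$ is open, $M\subseteq G$, and $\ind G\leq n$. By the implication just proved, $\Ind G\leq n$. Hence there is a partition $L$ in $G$ between $\overline A\cap G$ and $\overline B\cap G$ with $\Ind L\leq n-1$. The space $L$ is hereditarily normal and $\sigma$-locally compact, so $\Ind(L\cap M)\leq n-1$ by the inductive hypothesis. Since $L\cap M$ is a partition in $M$ between $A$ and $B$, we obtain $\Ind M\leq n$.

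(c)$\Rightarrow$(d) is obvious.

(d)$\Rightarrow$(e). If $F\subseteq X$ is closed and locally compact, then each point of $F$ has a neighborhood in $F$ with $\ind\leq n$. Hence $\ind F\leq n$, and therefore $\Ind F\leq n$. Countably many such sets $F$ cover~$X$.

(e)$\Rightarrow$(a). Let $G$ be an open set meeting only countably many members $F_1,F_2,\dots$ of the cover. The implication (b)$\Rightarrow$(c), applied to $F_k$, shows that $(G\cap F_k)\setminus\bigcup_{j<k}F_j$ has $\Ind\leq n$. By Statement~\ref{s2}, $\Ind G\leq n$. Such sets $G$ cover $X$, so $\ind X\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Compact subspaces are closed, so their dimension $\dim$ does not exceed $\dim X$. It therefore suffices to prove that $\dim M\leq n$ for all $M\subseteq X$ whenever $\dim K\leq n$ for all compact $K\subseteq X$.

First let $M=X\in\K$, and let $(A_0,B_0),\dots,(A_n,B_n)$ be pairs of disjoint closed sets. Apply Statement~\ref{s5} to $(A_0,B_0)$, and put $O=\bigcup O_s$ and $N=\bigcup\overline{O_s}$. The set $N$ is the union of two closed sets, each of which is a topological sum of compact spaces. Hence $\dim N\leq n$. The sets $V\setminus O=\overline V\setminus O$ and $X\setminus(V\cup O)$ are closed and disjoint, and they contain $A_0$ and $B_0$, respectively. Replacing $A_0$ and $B_0$ by these sets, we may assume that
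$$
X=A_0\cup N\cup B_0.
$$
Take functions $g_0,\dots,g_n$ on $N$ given by Statement~\ref{s3} for the pairs $(A_i\cap N,B_i\cap N)$. By the Tietze theorem, $g_i$ extends to a continuous function $f_i\colon X\to[-1,1]$ equal to $-1$ on $A_i$ and to $1$ on $B_i$. All zeros of $f_0$ lie in $N$, so $f_0,\dots,f_n$ have no common zero. Thus $\dim X\leq n$.

By the countable closed sum theorem, the same conclusion holds when $X$ is $\sigma$-locally compact. It then applies to every open subspace of $X$ as well. Finally, let $M\subseteq X$ be arbitrary. A finite open cover of $M$ is the trace of a finite open cover of some open set $G\supseteq M$. Since $\dim G\leq n$, the latter cover has a finite open refinement in which no point belongs to more than $n+1$ members. Its trace on $M$ shows that $\dim M\leq n$.
\end{proof}

It remains to prove Theorem~\ref{t3}. We start with the boundary of a cozero set separating $A$ from $B$. This partition is locally hereditarily Lindel\"of, which allows us to surround it by a neighborhood splitting into pieces of Lindel\"of number at most $\omega_1$. On each piece, all but $\omega_1$ fibers of a continuous real function turn out to be paracompact. We then move the partition to such a fiber, separately in each piece.

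Several of the tools come from the study of paracompactness in locally compact spaces. The argument for Statement~\ref{s6} is that of Nyikos~\cite{N}. The first half of the proof of Statement~\ref{s7} follows ideas of Gruenhage~\cite{G} and Balogh~\cite{B}. The application of P-ideal dichotomies to the ideal of closed discrete sets, used in Statement~\ref{s8}, is taken from Eisworth and Nyikos~\cite{EN} and Dow and Tall~\cite{DT2}.

\begin{statement}\label{s6}
Let $X\in\K$.
\begin{enumerate}
\item[\rm(i)] If $A\subseteq X$ is a countable union of countably compact sets, then every closed subset $F$ of $X$ contained in $\overline A\setminus A$ is hereditarily Lindel\"of.
\item[\rm(ii)] The closure of an open $\sigma$-compact subset of $X$ is $\sigma$-compact.
\item[\rm(iii)] The boundary of an open $F_\sigma$-subset of $X$ is locally hereditarily Lindel\"of.
\end{enumerate}
\end{statement}

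\begin{proof}
(i) Let $D\subseteq F$ be a discrete subspace. The set $X'=X\setminus(\overline D\setminus D)$ is open, and $D$ is closed and discrete in it. Moreover, $A\subseteq X'$, because $\overline D\subseteq F$. By Statement~\ref{s4}, the points $d\in D$ have open neighborhoods $O_d$ forming a discrete family in $X'$. Every $O_d$ meets $A$, while a countably compact subset of $X'$ meets only finitely many of them. So $D$ is countable.

Suppose that $F$ is not hereditarily Lindel\"of. Then it contains a subspace $R$ which can be well-ordered in type $\omega_1$ so that all initial segments are open in $R$. The space $R$ is scattered and not Lindel\"of. Its isolated points form a dense discrete subspace, which is countable by the above. Hence the closure of $R$ in the one-point compactification of $X$ contradicts~(H2).

(ii) If $U$ is open and $\sigma$-compact, then $\Fr U$ is Lindel\"of by~(i), and hence $\sigma$-compact.

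(iii) Let $U$ be an open $F_\sigma$-set, and let $G$ be any open $\sigma$-compact set. Then $U\cap G$ is open and $\sigma$-compact, and its boundary in $G$ is $G\cap\Fr U$. Apply (i) in the space~$G$.
\end{proof}

\begin{definition}
A space is an \emph{$\omega_1$-sum} if it is a topological sum of subspaces each of which is a union of at most $\omega_1$ compact sets.
\end{definition}

We shall use the following observation twice.
\begin{itemize}
\item[$(**)$] If $\mathcal O$ is a family of open $\sigma$-compact sets, each of which meets at most $\omega_1$ members of $\mathcal O$, then $\bigcup\mathcal O$ is an $\omega_1$-sum.
\end{itemize}
Indeed, join two members of $\mathcal O$ by an edge if they intersect. Each component of this graph has at most $\omega_1$ vertices, and the unions of different components are disjoint open sets.

\begin{statement}\label{s7}
Let $P$ be a closed locally hereditarily Lindel\"of subspace of $X\in\K$. Then every open neighborhood $G$ of $P$ contains an open neighborhood of $P$ which is an $\omega_1$-sum.
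\end{statement}

\begin{proof}
We first show that $P$ itself is an $\omega_1$-sum. Define decreasing closed sets $F_\xi\subseteq P$, $\xi<\omega_1$, by putting $F_0=P$ and taking intersections at limit stages. Given $F_\xi$, let $\mathcal E_\xi$ be a maximal disjoint family of nonempty relatively open $\sigma$-compact subsets of $F_\xi$, and put $F_{\xi+1}=F_\xi\setminus\bigcup\mathcal E_\xi$. By maximality, $\bigcup\mathcal E_\xi$ is dense in~$F_\xi$.

Suppose that a point belongs to all $F_\xi$, and let $W$ be a hereditarily Lindel\"of open neighborhood of it in $P$. Then $W$ meets every $\bigcup\mathcal E_\xi$. So the open sets $W\setminus F_\xi$, $\xi<\omega_1$, strictly increase, and their union is not Lindel\"of. This contradiction shows that the families $\mathcal E_\xi$ together cover~$P$.

Write each $E\in\mathcal E_\xi$ as a union of compact sets $K(E,k)$, $k\in\omega$. The set $F_\xi\setminus F_{\xi+1}$ is closed in $P\setminus F_{\xi+1}$ and is the topological sum of the members of $\mathcal E_\xi$. Hence, for fixed $\xi$ and $k$, the family $\{K(E,k):E\in\mathcal E_\xi\}$ is discrete in $P\setminus F_{\xi+1}$. By Statement~\ref{s4}, its union is covered by a disjoint family $\mathcal O_{\xi,k}$ of open $\sigma$-compact subsets of $P$. The union $\mathcal O$ of all these families covers $P$. Every member of $\mathcal O$ is hereditarily Lindel\"of, being Lindel\"of and locally hereditarily Lindel\"of. It therefore meets only countably many members of each $\mathcal O_{\xi,k}$. By $(**)$, $P$ is an $\omega_1$-sum.

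Thus $P$ is a topological sum of sets $P_i=\bigcup_{\alpha<\omega_1}K_{i,\alpha}$, $i\in I$, with all $K_{i,\alpha}$ compact. Since $P$ is closed, the family $\{K_{i,\alpha}:i\in I\}$ is discrete in $X$ for each $\alpha$. Use Statement~\ref{s4} to expand it to a discrete family $\{O_{i,\alpha}:i\in I\}$ of open $\sigma$-compact subsets of $X$ with compact closures contained in $G$. For each $\beta<\omega_1$, the compact set $\overline{O_{i,\alpha}}$ meets only finitely many of the sets $O_{j,\beta}$, $j\in I$. By $(**)$, the union of all $O_{i,\alpha}$ is the required neighborhood.
\end{proof}

\begin{statement}\label{s8}
Let $X\in\K$ be a union of at most $\omega_1$ compact sets, and let $f\colon X\to\mathbb R$ be continuous. Then, for all but at most $\omega_1$ numbers $t$, the fiber $f^{-1}(t)$ is a topological sum of $\sigma$-compact spaces.
\end{statement}

\begin{proof}
Every $\sigma$-compact subset of $X$ lies in an open $\sigma$-compact set. Using this and Statement~\ref{s6}(ii), we construct by recursion open $\sigma$-compact sets $U_\alpha$, $\alpha<\omega_1$, which cover $X$ and satisfy
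$$
U_0=\varnothing,\qquad \overline{U_\alpha}\subseteq U_{\alpha+1},\qquad U_\alpha=\bigcup_{\beta<\alpha}U_\beta\quad\text{for limit }\alpha.
$$
Let $S$ be the set of nonzero limit ordinals $\alpha<\omega_1$ for which $f(\Fr U_\alpha)$ is uncountable. We claim that $S$ is not stationary.

Suppose that it is. Choose recursively points $x_\alpha\in\Fr U_\alpha$, $\alpha\in S$, so that the numbers $f(x_\alpha)$ are pairwise distinct. Let $\mathcal I$ consist of all countable sets $a\subseteq S$ such that every compact subset of $X$ contains $x_\alpha$ for only finitely many $\alpha\in a$. By local compactness, this means that $\{x_\alpha:\alpha\in a\}$ has no accumulation point in~$X$.

Clearly, $\mathcal I$ is an ideal containing the finite sets. To see that it is a P-ideal, let $a_k\in\mathcal I$ for $k\in\omega$. All points $x_\alpha$ with $\alpha\in\bigcup_k a_k$ lie in a single set $Z=\overline{U_\beta}$. Take an exhaustion $(Z_k)$ of $Z$ and put
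$$
a=\bigcup_{k\in\omega}\{\alpha\in a_k:x_\alpha\notin Z_k\}.
$$
Each $a_k\setminus a$ is finite. If $\alpha\in a$ and $x_\alpha\in Z_m$, then $\alpha\in a_k$ for some $k<m$, so there are only finitely many such $\alpha$. The trace on $Z$ of any compact set lies in some $Z_m$; hence $a\in\mathcal I$.

Let $T\subseteq S$ be a stationary set given by (H3), and put $Y=\{x_\alpha:\alpha\in T\}$.

\emph{Case 1: all countable subsets of $T$ belong to $\mathcal I$.} Then $Y$ is closed and discrete. By Statement~\ref{s4}, its points $x_\alpha$ have open neighborhoods $O_\alpha$ forming a discrete family. Since $\alpha$ is a limit ordinal and $x_\alpha\in\overline{U_\alpha}$, the set $O_\alpha$ meets $U_{r(\alpha)}$ for some $r(\alpha)<\alpha$. By the pressing down lemma, uncountably many $O_\alpha$ meet the same set $U_\beta$. This is impossible, because $U_\beta$ is $\sigma$-compact.

\emph{Case 2: no infinite subset of $T$ belongs to $\mathcal I$.} Then every infinite subset of $Y$ has an accumulation point in $K=\overline Y$. Hence every continuous real function on $K$ is bounded on $Y$, and so on $K$. Being pseudocompact and normal, $K$ is countably compact.

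The set $f(Y)$ is uncountable, so the set $Q$ of its condensation points in $\mathbb R$ is uncountable too. Choose a sequence of points $t_k\in Q$ converging to a number $t$ different from all of them, and put
$$
A=\bigcup_{k\in\omega}\bigl(K\cap f^{-1}(t_k)\bigr),\qquad F=\overline A\cap f^{-1}(t).
$$
The set $A$ is a countable union of countably compact sets, and $F$ is closed and disjoint from $A$. By Statement~\ref{s6}(i), $F$ is Lindel\"of. Hence $F\subseteq U_\beta$ for some $\beta<\omega_1$.

The set $K\setminus U_\beta$ is countably compact and contains $x_\alpha$ for all $\alpha\in T$ with $\alpha\geq\beta$. Its image under $f$ is therefore a compact set containing all but countably many points of $f(Y)$, and so this image contains $Q$. Choose $y_k\in K\setminus U_\beta$ with $f(y_k)=t_k$, and let $y\in K\setminus U_\beta$ be a cluster point of the sequence $(y_k)$. Then $y\in\overline A$ and $f(y)=t$. Thus $y\in F\setminus U_\beta$, a contradiction. The claim is proved.

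Take a closed unbounded set $C\subseteq\omega_1$ disjoint from $S$ which consists of $0$ and limit ordinals, and let $E=\bigcup_{\alpha\in C}\Fr U_\alpha$. Then $|f(E)|\leq\omega_1$. For $\alpha\in C$, denote the next element of $C$ by $\alpha'$. For any $x\in X$, the least $\gamma\in C$ with $x\in U_\gamma$ is neither $0$ nor a limit point of $C$, so it has the form $\alpha'$. Consequently, the pairwise disjoint open sets $U_{\alpha'}\setminus\overline{U_\alpha}$, $\alpha\in C$, cover $X\setminus E$. If $t\notin f(E)$, then $f^{-1}(t)$ is the topological sum of the sets
$$
f^{-1}(t)\cap\bigl(U_{\alpha'}\setminus\overline{U_\alpha}\bigr)=f^{-1}(t)\cap\bigl(\overline{U_{\alpha'}}\setminus U_\alpha\bigr),\qquad\alpha\in C.
$$
Each of them is closed in $\overline{U_{\alpha'}}$ and hence $\sigma$-compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Choose a cozero set $U$ with $A\subseteq U\subseteq\overline U\subseteq X\setminus B$. By Statements~\ref{s6}(iii) and~\ref{s7}, the set $\Fr U$ has an open neighborhood $O\subseteq X\setminus(A\cup B)$ which is the union of pairwise disjoint open sets $O_i$, $i\in I$, each of them a union of at most $\omega_1$ compact sets. The sets
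$$
A'=U\setminus O=\overline U\setminus O,\qquad B'=X\setminus(U\cup O)
$$
are closed and disjoint, contain $A$ and $B$, respectively, and cover $X\setminus O$. Let $f\colon X\to[0,1]$ be a continuous function equal to $0$ on $A'$ and to $1$ on~$B'$.

Apply Statement~\ref{s8} to the restriction of $f$ to $O_i$. By (H4), there is a number $t_i\in(1/3,2/3)$ for which $O_i\cap f^{-1}(t_i)$ is a topological sum of $\sigma$-compact spaces. Put
$$
V=\{x\in X:f(x)<1/3\}\cup\bigcup_{i\in I}\{x\in O_i:f(x)<t_i\}.
$$
This set is open and contains $A'$. Its closure misses $B'$, because $f\leq2/3$ on it. In particular, $\Fr V\subseteq O$, so $\Fr V$ is the topological sum of the sets $L_i=O_i\cap\Fr V$.

Now $L_i$ is the boundary, in the space $O_i\in\K$, of the cozero set $V\cap O_i=\{x\in O_i:f(x)<t_i\}$. It is a closed subset of $O_i\cap f^{-1}(t_i)$, and hence a topological sum of $\sigma$-compact spaces. By Statement~\ref{s6}(iii), these summands are locally hereditarily Lindel\"of. Being Lindel\"of, they are hereditarily Lindel\"of.
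\end{proof}

To complete the proof of Corollary~\ref{c2}, we recall a known example; cf.~\cite{Fe,O}. Assume the continuum hypothesis. The construction of Juh\'asz, Kunen, and Rudin~\cite{JKR}, applied to the plane, gives a locally compact, locally countable, perfectly normal topology on $\mathbb R^2$. It is finer than the Euclidean topology, and the closures of any set in the two topologies differ by a countable set. Denote the resulting space by $Y$. It has a base of countable compact open sets. Hence $\ind Y=0$, and the one-point compactification $X$ of $Y$ is a hereditarily normal compact space with $\dim X=\Ind X=0$.

A clopen subset of $Y$ has countable Euclidean boundary. Since no countable set separates the plane, either this subset or its complement is countable. Thus two disjoint closed discs cannot be separated by a clopen set, so $\dim Y>0$ and $\Ind Y>0$. This refutes all of the assertions (i)--(iv) in Corollary~\ref{c2}. It also shows that Theorems~\ref{t1} and~\ref{t2} cannot be proved in ZFC alone.

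The topological assumptions are needed as well. In Theorem~\ref{t1}, hereditary normality cannot be weakened to normality, even for compact spaces~\cite{Fi}. In Theorems~\ref{t1} and~\ref{t2}, $\sigma$-local compactness cannot be omitted~\cite{PP}.

Theorems~\ref{t1} and~\ref{t2} do not compare $\dim$ with $\Ind$ for a compact space, but Theorem~\ref{t3} gives some information on this. Assume (H), and suppose that every perfectly normal compact subspace of $X\in\K$ has a countable network. Then the partitions in Theorem~\ref{t3} are paracompact and locally metrizable, hence metrizable. For them we have $\Ind\Fr V=\dim\Fr V\leq\dim X$, and therefore
$$
\dim X\leq\ind X=\Ind X\leq\dim X+1.
$$

\begin{problem}
Assume {\rm(H)}, and let $X$ be a hereditarily normal compact space in which every perfectly normal closed subspace has a countable network. Must $\dim X$ be equal to $\Ind X$?
\end{problem}

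\end{document}
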